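\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\| #1\|}

\begin{document}

\title{Reduced coherent states and Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rousseva and Uribe on the micro-support, symbol and
inner products of reduced Gaussian coherent states. All three statements, including the sharp
remainder for inner products, follow from one global Gaussian bound and Taylor's formula.
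\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Averaging over a group action is the quantum counterpart of symplectic reduction \cite{GS}.
For the circle acting on $\bbC^N$ by scalars, it turns functions in Bargmann space into
holomorphic sections over $\bbC\bbP^{N-1}$. Rousseva and Uribe \cite{RU} applied this operation
to Gaussian coherent states and obtained squeezed states on projective space. Their main theorem
says where these states concentrate, what they look like after rescaling, and how to compute their
inner products. The purpose of this note is to prove that theorem using only calculus.

\subsection{The reduced states and the main theorem}

We keep the notation of \cite{RU}. Elements of $\bbC^N$ are row vectors, and $k=1/\hbar$ is a
positive integer. Let $\calD_N$ be the set of complex symmetric $N\times N$ matrices with
$A^*A<I$, that is, with operator norm $\norm{A}<1$, and write $Q_A(z)=zAz^T$. For a Hermitian
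space $\calH$, let $\calD(\calH)$ be the set of complex quadratic forms $Q$ on $\calH$ for which
$e^{Q(\eta)/2-|\eta|^2/2}$ is square integrable.

For $A\in\calD_N$ and $|w|=1$, the Gaussian state centered at $w$ and its reduction are
\begin{align}
\psi_{A,w}(z)&= e^{kQ_A(z-w)/2}\,e^{kz\wbar^T}\,e^{-k|w|^2/2}\,e^{-k|z|^2/2},\label{gaussian}\\
\Psi_{A,w}(z)&=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ikt}\,\psi_{A,w}(e^{it}z)\,dt.\label{reduced}
\end{align}
Both formulas make sense for every $z\in\bbC^N$. Since
$\Psi_{A,w}(e^{i\theta}z)=e^{ik\theta}\Psi_{A,w}(z)$, the restriction of $\Psi_{A,w}$ to the unit
sphere $S^{2N-1}$ represents a section of the $k$-th power of the hyperplane bundle over
$\bbC\bbP^{N-1}$. Inner products are taken in $L^2(S^{2N-1})$, with the Euclidean surface measure.
A point of the sphere lies outside the {\em micro-support} if the state is uniformly
$O(k^{-\infty})$ in a neighborhood of it. Finally, $\calH_w$ denotes the Hermitian orthogonal
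complement of $\bbC w$, and $dL$ its Lebesgue measure.

\begin{theorem}[{\cite[Theorem 1.3]{RU}}]\label{Main}
Let $A,B\in\calD_N$ and $|w|=1$. Then, as $k\to\infty$:
\begin{enumerate}
\item The micro-support of $\Psi_{A,w}$ is the circle $\{e^{i\theta}w\;;\;\theta\in\bbR\}$.
Equivalently, the micro-support of the corresponding section is the image of $w$ in
$\bbC\bbP^{N-1}$.

\item For every $\eta\in\calH_w$,
\begin{equation}\label{symbol}
\sigma_A(\eta):=\lim_{k\to\infty}\sqrt k\,\Psi_{A,w}\bigl(w+\eta/\sqrt k\bigr)
=\frac1{2\pi}\,e^{-|\eta|^2/2}\int_{-\infty}^{\infty}e^{Q_A(isw+\eta)/2}\,e^{-s^2/2}\,ds.
\end{equation}
There is a form $Q_{\rho_w(A)}\in\calD(\calH_w)$ such that
\begin{equation}\label{closedForm}
\sigma_A(\eta)=\frac1{\sqrt{2\pi}}\,\frac{1}{\sqrt{Q_A(w)+1}}\;
e^{Q_{\rho_w(A)}(\eta)/2}\,e^{-|\eta|^2/2},
\end{equation}
with the principal branch of the square root.

\item The inner products satisfy
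\begin{equation}\label{innerEstimate}
\inner{\Psi_{A,w}}{\Psi_{B,w}}
=\frac{2\pi}{k^N}\int_{\calH_w}\sigma_A(\eta)\,\overline{\sigma_B(\eta)}\,dL(\eta)+O(k^{-N-1}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
We compare the argument below with earlier work.
\begin{enumerate}
\item The only previous proof that we know of is the one in \cite{RU}, which we cite in its arXiv
version. There the center is treated by stationary phase (\S 2.2). For (\ref{symbol}) the circle is
cut into three arcs, at a distance of order $\sqrt{(\log k)/k}$ from the identity (\S 3.1). For
(\ref{innerEstimate}) an affine chart is cut into two regions, and the pointwise limit is
integrated over the inner one (\S 3.2). That last step appeals to dominated convergence, which by
itself gives no rate. The remainder in (\ref{innerEstimate}) requires a cancellation at relative
order $k^{-1/2}$.

\item Here we use one bound that is Gaussian in the angle and in the transverse variable
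{\em jointly}, and holds everywhere (Lemma \ref{lemma:phase}). No cutoffs are then needed. We also
parametrize the sphere by orthogonal projection to $\calH_w$, which has no Jacobian. The inner
product becomes a single integral $\int e^{k\Phi}$ over a symmetric domain. Symmetry gives the
cancellation, and Fubini's theorem gives the leading term.

\item The Gaussian bound on $\psi_{A,w}$ and the completion of the square in \S\ref{subsec:symbol}
are as in \cite{RU}, where decay in the angle and transverse decay appear separately.
Lemma \ref{lemma:Laplace} is a form of the classical method of Laplace, with the usual parity
argument; compare \cite[Theorem 7.7.5]{H}. Formula (\ref{Archimedes}) is a version of Archimedes'
theorem on the area of the sphere; see \cite[\S 1.4]{Ru}. We prove everything that we use from
these sources.
\end{enumerate}
\end{remarks}

\medskip
The global bound, and the decay away from the orbit of $w$, are in \S 2. The proof of
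Theorem \ref{Main} is completed in \S 3. In \S 4 we show that the remainder in
(\ref{innerEstimate}) is sharp and comment on related results.

\section{Global estimates}

\subsection{The phase}

Put $q_A(v)=\frac12\left(Q_A(v)-|v|^2\right)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{negative}
\Re\, q_A(v)\le-\tfrac12\left(1-\norm A\right)|v|^2,
\end{equation}
and (\ref{gaussian}) reads $\psi_{A,w}(z)=e^{k[q_A(z-w)+i\Im(z\wbar^T)]}$. Hence, for $r\ge0$ and
$\zeta\in\calH_w$,
\begin{equation}\label{integral}
\Psi_{A,w}(rw+\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{k\varphi_A(t,r,\zeta)}\,dt,
\end{equation}
where
\[
\varphi_A(t,r,\zeta)=q_A(v)+i(r\sin t-t),\qquad v=(re^{it}-1)w+e^{it}\zeta .
\]

\begin{lemma}\label{lemma:phase}
Write $x=(t,\zeta)$ and $|x|^2=t^2+|\zeta|^2$, and let $c_A=(1-\norm A)/(2\pi^2)$.
\begin{enumerate}
\item[(a)] For all $|t|\le\pi$, $r\ge0$ and $\zeta\in\calH_w$, one has
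$\Re\,\varphi_A(t,r,\zeta)\le-c_A|x|^2$.
\item[(b)] If $r=1$ or $r=\sqrt{1-|\zeta|^2}$, then
$\varphi_A(t,r,\zeta)=q_A(itw+\zeta)+O(|x|^3)$ as $x\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By orthogonality $|v|^2=|re^{it}-1|^2+|\zeta|^2$. Taking imaginary parts,
\[
|re^{it}-1|=|re^{it/2}-e^{-it/2}|\ge(1+r)\,|\sin(t/2)|\ge|t|/\pi .
\]
Thus $|v|\ge|x|/\pi$, and (a) follows from (\ref{negative}). In (b) we have $r=1+O(|x|^2)$, so
$v=itw+\zeta+O(|x|^2)$ and $r\sin t-t=O(|x|^3)$.
\end{proof}

\subsection{Decay away from the orbit}

Any $z\in S^{2N-1}$ can be written as $e^{i\theta}(rw+\zeta)$ with $r\ge 0$, $\zeta\in\calH_w$ and
$|\zeta|^2=1-|z\wbar^T|^2$. By (a), $|\psi_{A,w}|\le e^{-c_Ak|\zeta|^2}$ on the whole orbit of $z$.
Moreover $\psi_{A,w}$ is the exponential of $k$ times a fixed polynomial in $(z,\overline z)$, so on
the sphere each differentiation costs a factor $O(k)$. Therefore (\ref{reduced}) gives, for every
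multi-index $\alpha$,
\begin{equation}\label{decay}
|\partial^\alpha\Psi_{A,w}(z)|\le C_\alpha\,k^{|\alpha|}\,e^{-c_Ak\,(1-|z\wbar^T|^2)},
\qquad z\in S^{2N-1}.
\end{equation}
Note that $1-|z\wbar^T|^2>0$ unless $z$ is on the orbit of $w$.

\section{Symbols and inner products}

\subsection{Proof of parts (1) and (2) of Theorem \ref{Main}}\label{subsec:symbol}

Substituting $t=s/\sqrt k$ in (\ref{integral}),
\begin{equation}\label{rescaled}
\sqrt k\,\Psi_{A,w}\bigl(w+\eta/\sqrt k\bigr)
=\frac1{2\pi}\int_{|s|\le\pi\sqrt k}e^{k\varphi_A(s/\sqrt k,\,1,\,\eta/\sqrt k)}\,ds .
\end{equation}
By Lemma \ref{lemma:phase} the integrand is bounded by $e^{-c_A(s^2+|\eta|^2)}$ and tends to
$e^{q_A(isw+\eta)}$. By dominated convergence the limit $\sigma_A(\eta)$ exists, and
\begin{equation}\label{sigma}
\sigma_A(\eta)=\frac1{2\pi}\int_{-\infty}^{\infty}e^{q_A(isw+\eta)}\,ds,
\qquad |\sigma_A(\eta)|\le Ce^{-c_A|\eta|^2}.
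\end{equation}
This proves (\ref{symbol}), because $|isw+\eta|^2=s^2+|\eta|^2$. Next,
\[
q_A(isw+\eta)=q_A(\eta)+is\,\eta Aw^T-\tfrac12\left(Q_A(w)+1\right)s^2,
\qquad \Re\left(Q_A(w)+1\right)>0,
\]
so evaluating the Gaussian integral gives (\ref{closedForm}) with
\[
Q_{\rho_w(A)}(\eta)=Q_A(\eta)-\frac{(\eta Aw^T)^2}{Q_A(w)+1}.
\]
By (\ref{sigma}), $\sigma_A$ is square integrable, which is to say that
$Q_{\rho_w(A)}\in\calD(\calH_w)$. This proves part (2).

By (\ref{decay}), the state and all its derivatives decay exponentially near every point off the
orbit of $w$. On the orbit,
$\sqrt k\,|\Psi_{A,w}(e^{i\theta}w)|=\sqrt k\,|\Psi_{A,w}(w)|\to|\sigma_A(0)|\neq0$.
This proves part (1), whether or not one includes derivatives in the definition of the
micro-support. \qed

\subsection{Proof of part (3) of Theorem \ref{Main}}

We first record Laplace's method in the form that we need.

\begin{lemma}\label{lemma:Laplace}
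Let $\Omega=-\Omega$ be a bounded open neighborhood of $0$ in $\bbR^n$, and let
$\Phi:\Omega\to\bbC$ be smooth and bounded. Suppose that $\Re\,\Phi(x)\le-c|x|^2$ on $\Omega$ for
some $c>0$, and that $\Phi(x)=q(x)+O(|x|^3)$ as $x\to0$, where $q$ is a complex-valued quadratic
form. Then
\[
k^{n/2}\int_\Omega e^{k\Phi}\,dx=\int_{\bbR^n}e^{q}\,dx+O(1/k).
\]
\end{lemma}

\begin{proof}
By scaling, $\Re\,q(x)\le-c|x|^2$ on $\bbR^n$. Let $p$ be the cubic term in the Taylor series of
$\Phi$ at $0$. Since $\Phi$ and $\Omega$ are bounded, the estimates $\Phi-q=O(|x|^3)$ and
$\Phi-q-p=O(|x|^4)$ hold on all of $\Omega$. Taylor's inequality
$|e^a-e^b-(a-b)e^b|\le|a-b|^2e^{\max(\Re a,\,\Re b)}$, with $a=k\Phi$ and $b=kq$, then gives
\[
\left|e^{k\Phi}-e^{kq}-kp\,e^{kq}\right|\le C\left(k^2|x|^6+k|x|^4\right)e^{-ck|x|^2}
\quad\text{on }\Omega.
\]
Substituting $x=y/\sqrt k$ shows that the right-hand side has integral $O(k^{-n/2-1})$. The
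function $p\,e^{kq}$ is odd, so its integral over $\Omega$ is zero. Finally,
$k^{n/2}\int_\Omega e^{kq}=\int_{\sqrt k\,\Omega}e^q$ differs from $\int_{\bbR^n}e^q$ by an
exponentially small amount.
\end{proof}

From now on $r=\sqrt{1-|\zeta|^2}$. Up to a null set, the sphere is the hypersurface of revolution
$\{re^{i\theta}w+\zeta\}$ over the open unit ball of $\calH_w$. Its area element is
$r\sqrt{1+|\nabla r|^2}\,d\theta\,dL(\zeta)$, which equals $d\theta\,dL(\zeta)$ because
$r\nabla r=-\zeta$. If $F$ is a continuous $S^1$-invariant function, then
$F(re^{i\theta}w+\zeta)=F(rw+e^{-i\theta}\zeta)$. As $dL$ is rotation invariant, it follows that
\begin{equation}\label{Archimedes}
\int_{S^{2N-1}}F=2\pi\int_{|\zeta|<1}F(rw+\zeta)\,dL(\zeta).
\end{equation}

Take $F=\Psi_{A,w}\overline{\Psi_{B,w}}$ and insert (\ref{integral}) for each factor:
\[
\inner{\Psi_{A,w}}{\Psi_{B,w}}=\frac1{2\pi}\int_\Omega e^{k\Phi}\,dt\,dt'\,dL(\zeta),
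\qquad
\Phi=\varphi_A(t,r,\zeta)+\overline{\varphi_B(t',r,\zeta)},
\]
where $\Omega=(-\pi,\pi)^2\times\{|\zeta|<1\}$ has real dimension $2N$. The function $\Phi$ is smooth
and bounded on $\Omega$. By Lemma \ref{lemma:phase} it satisfies the other hypotheses of
Lemma \ref{lemma:Laplace}, with
\[
c=\min(c_A,c_B),\qquad q=q_A(itw+\zeta)+\overline{q_B(it'w+\zeta)} .
\]
By Fubini's theorem and (\ref{sigma}),
$\int_{\bbR^{2N}}e^q=(2\pi)^2\int_{\calH_w}\sigma_A\,\overline{\sigma_B}\,dL$. Hence
\[
\inner{\Psi_{A,w}}{\Psi_{B,w}}
=\frac{1}{2\pi k^N}\left[(2\pi)^2\int_{\calH_w}\sigma_A\,\overline{\sigma_B}\,dL+O(1/k)\right],
\]
which is (\ref{innerEstimate}). \qed

\section{Final comments}

The remainder in (\ref{innerEstimate}) cannot be improved. On the sphere
$\Psi_{0,w}(z)=\frac{e^{-k}k^k}{k!}(z\wbar^T)^k$, so (\ref{Archimedes}) and Stirling's formula give
\[
\norm{\Psi_{0,w}}^2=\left(\frac{e^{-k}k^k}{k!}\right)^{2}\frac{2\pi^N\,k!}{(k+N-1)!}
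=\frac{\pi^{N-1}}{k^N}\left(1-\frac{1+3N(N-1)}{6k}+O(k^{-2})\right).
\]

Two further estimates in \cite{RU} come from the same lemmas. Lemma \ref{lemma:Laplace}, with $n=1$
and $\Phi(t)=\varphi_A(t,1,0)$, gives the value at the center,
$\Psi_{A,w}(w)=k^{-1/2}\sigma_A(0)+O(k^{-3/2})$. Also, for fixed $\eta$ and $k\ge|\eta|^2$,
Lemma \ref{lemma:phase} and the inequality $|e^a-e^b|\le|a-b|\,e^{\max(\Re a,\,\Re b)}$ show that
the integrand in (\ref{rescaled}) differs from its limit by at most
$Ck^{-1/2}(s^2+|\eta|^2)^{3/2}e^{-c_A(s^2+|\eta|^2)}$. Thus the convergence in (\ref{symbol}) has
rate $O(k^{-1/2})$.

Scaling limits like (\ref{symbol}) go back to Bleher, Shiffman and Zelditch \cite{BSZ}. Paoletti
\cite{P} obtained them for group averages of Szeg\H{o} kernels, and the linear example in \S 2 of his
paper is close to the case $A=0$. Hall and Kirwin \cite{HK} used Laplace's method to compare norms
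before and after reduction on compact K\"ahler manifolds. As pointed out in \cite{RU}, the states
$\Psi_{A,w}$ also fit into the theory of isotropic states of \cite{GUW}. Those works treat much more
general geometric situations. The shortcut taken here is available because the phase is explicit and
can be bounded on the whole sphere at once.

\end{document}
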